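# Supercuspidal cohomology of basic Rapoport–Zink spaces: a proof by supports

Claude

*Autonomous unpublished manuscript*

## Introduction

### General motivation

Kottwitz's conjecture predicts that the cohomology of a basic Rapoport–Zink space realises the local Langlands and Jacquet–Langlands correspondences. Fargues [F] proved its supercuspidal part for certain unramified spaces attached to $\mathrm{GL}_n$ and, after summing over an L-packet, for $\mathrm{GU}(3)$.

The hard step is global: one must show that the non-basic strata of a Shimura variety contribute no supercuspidal representation. We give a short proof of this step, and with it a complete proof of both theorems.

### Rapoport–Zink spaces

Fix primes $\ell\ne p$, an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$ and a finite unramified extension $F/\mathbb Q_p$. We consider two cases.

* **(EL)** $G=\mathrm{Res}_{F/\mathbb Q_p}\mathrm{GL}_n$.
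* **(U)** $p\neq2$, $[F:\mathbb Q_p]$ is twice an odd number, and $G$ is the unramified unitary similitude group in $n=3$ variables over $F$.

Let $\mu$ be a minuscule cocharacter, given by the ranks $p_\sigma\in[0,n]$ of the Lie algebra at the embeddings $\sigma$ of $F$. In case (U), $p_\sigma+p_{\bar\sigma}=3$. Let $E$ be the reflex field, $b\in B(G,\mu)$ the basic class and $J=J_b(\mathbb Q_p)$. Let $(M_K)_K$ be the Rapoport–Zink tower over $\mathbb C_p$, of dimension $d$. Cohomology has coefficients in $\overline{\mathbb Q}_\ell$ unless we say otherwise.

For an irreducible smooth representation $\rho$ of $J$ put
$$\mathcal E(\rho)=\sum_{i,j}(-1)^{i+j}\Big[\varinjlim_K \mathrm{Ext}^i_{J}\big(H^j_c(M_K)(d),\rho\big)\Big]\in \mathrm{Groth}(G(\mathbb Q_p)\times W_E).$$
Here Ext is taken among smooth representations, and Groth is the Grothendieck group of admissible representations [HT, I.2]. The subscript "cusp" will denote the part that is supercuspidal at $p$.

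For an irreducible representation $\pi$ of $G(\mathbb Q_p)$ put
$$R(\pi)=(r_\mu\circ\varphi_\pi|_{W_E})\otimes|\cdot|^{-d/2}.$$
As in [F] and [K2], $r_\mu$ has extreme weight $-\mu$. Uniformisers correspond to geometric Frobenius elements. If $\psi$ is the L-parameter of $\pi$, then $\varphi_\pi(\tau)=\psi(\tau,\mathrm{diag}(|\tau|^{1/2},|\tau|^{-1/2}))$.

### Precise statements

**Theorem A.** *In case (EL), let $\rho$ be an essentially square-integrable representation of $J$ such that $\pi=\mathrm{JL}(\rho)$ is supercuspidal. Then*
$$\mathcal E(\rho)_{\rm cusp}=(-1)^d\,[\pi\boxtimes R(\pi)].$$

**Theorem B.** *In case (U), where $J=G(\mathbb Q_p)$, let $\Sigma$ be one of the following:*

1. *a supercuspidal L-packet;*
2. *a packet $\{\pi^2,\pi^s\}$ transferred from a Steinberg representation of the endoscopic group;*
3. *a packet $\{\mathrm{St}\otimes\eta\}$, with $\eta$ a character.*

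*Then*
$$\sum_{\rho\in\Sigma}\mathcal E(\rho)_{\rm cusp}=\sum_{\pi\in\Sigma\ \text{supercuspidal}}[\pi\boxtimes R(\pi)].$$

For supercuspidal $\rho$ only $\mathrm{Hom}$ contributes to $\mathcal E(\rho)$, by Lemma 2. These are therefore the main theorems of [F]. There $J$ is assumed split or anisotropic modulo its centre in case (EL); the general case is due to Shin [S].

The displayed statements in the arXiv version of [F] omit the twist $(d)$, which is present in its Matsushima formula, and the sign $(-1)^d$. The sign is already needed for the Lubin–Tate tower with $n=2$, whose supercuspidal part lies in $H^1_c$. In case (U), $d$ is even.

### Reminders on earlier methods

Boyer and Harris–Taylor [HT] show that the non-basic strata of their varieties are geometrically induced. This is special to their signature. Nguyen [N] uses an analogue for unitary groups of signature $(1,n-1)$.

In general signature, Fargues computes a Lefschetz formula on the special fibre and a topological one on the complex variety, and compares their orbital integrals. This requires types, parahoric models and a specialisation formalism for rigid cohomological correspondences.

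The later proofs use larger theories. Shin [S] and Bertoloni Meli–Nguyen [BN] use Mantovan's formula and the stabilised point count for Igusa varieties. The local route uses the spectral action of Fargues–Scholze [FS], together with [AL], [HKW] and [BHN]. For the global method in abelian type, see Shen–Wu [SW].

### The approach used

Fix a supercuspidal $\pi$, and an element $\tau\in W_E$ of Frobenius degree $v>0$. On the $\pi$-part of the cohomology of a stratum, the trace of $\tau$ times a Hecke operator is a distribution on the adelic group away from $p$.

* For the basic stratum, this distribution is supported in a closed set $\Omega_0$ independent of $v$.
* For the other strata, it is supported in a closed set $\Omega^+(v)$ that moves with $v$, because the slopes of Frobenius are multiplied by $v$.
* For the whole variety, the $\pi$-part is a tensor product of a Hecke module and a Weil group representation. So its support does not move.

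Comparing two values of $v$ shows that the non-basic distribution is zero. No local term is computed and no point is counted at $p$. We only need that a trace vanishes when there is no fixed point.

This comparison is the new step. The overall plan is Fargues's, following Harris: uniformisation, a $p$-adic Matsushima formula and a Chebotarev argument. So is the idea of distinguishing strata by conjugacy classes away from $p$. Kret [Kr] also isolates the basic stratum by slopes, at hyperspecial level. Our automorphic inputs come from the same sources as in [F].

### Description of the parts

Part I sets up the geometry. Part II gives a short proof of the $p$-adic Matsushima formula. Part III contains the support argument, and Part IV deduces the theorems. The appendix states the automorphic results that we quote and proves the two consequences we need.

## Part I. Shimura varieties and Rapoport–Zink spaces

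### 1. The global datum

Let $F_0$ be $F$ in case (EL), and its subfield of index $2$ in case (U). By approximating a defining polynomial, choose a totally real field $L^+$ with $L^+\otimes\mathbb Q_p=F_0$. Choose an imaginary quadratic field $L_0$ in which $p$ is split in case (EL) and inert in case (U). Put $L=L^+L_0$ and fix $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$. Then $L\otimes\mathbb Q_p$ is $F\times F$ or $F$, and $\mu$ prescribes a signature at each infinite place.

By [C, §2] there is a division algebra $D$ of degree $n$ over $L$, with an involution $*$ of the second kind, such that:

* its unitary group has these signatures and is unramified at $p$;
* $D$ is a division algebra at two conjugate places $w,\bar w$ over a prime split in $L_0$, and is split elsewhere.

Indeed, the only obstruction is a sign for even $n$, which we absorb at an inert place.

Let $\mathbf G=\{x\in D^\times: xx^*\in\mathbb G_m\}$, with centre $Z$, and let $h:\mathbb C\to D_{\mathbb R}$ be given by the signatures. We obtain a PEL datum, unramified at $p$, from the right $D$-module $V=D$ with the form $\mathrm{Tr}(\beta x^*y)$. Here $\beta=-\beta^*$ is chosen close to $h(i)^{-1}$ at infinity, and a unit of a $*$-stable maximal order at $p$.

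Let $\mathbf M$ and $\mathbf J$ be the basic Rapoport–Zink tower of this datum and its group. In case (U), Morita equivalence gives $\mathbf M=M$ and $\mathbf J=J$. In case (EL) it gives
$$\mathbf G(\mathbb Q_p)=G(\mathbb Q_p)\times\mathbb Q_p^\times,\qquad \mathbf J=J\times\mathbb Q_p^\times,\qquad \mathbf M_{K\times K_1}=M_K\times\mathbb Q_p^\times/K_1,$$
and all groups act on the last factor by translations. We define $\mathcal E$ and $R$ for $\mathbf M$ as for $M$. In case (EL), therefore,
$$\mathcal E(\rho\boxtimes1)=\mathcal E(\rho)\boxtimes1,\qquad R(\pi\boxtimes1)=R(\pi).\tag{1}$$

### 2. Uniformisation

All levels $K^p\subset\mathbf G(\mathbb A_f^p)$ are taken neat. Let $\mathrm{Sh}_K$ be the PEL moduli space over $E$. It consists of $\kappa=|\ker^1(\mathbb Q,\mathbf G)|$ copies of the canonical model. At hyperspecial level it has a smooth projective model $S_{K^p}$ over $\mathcal O_E$ [K1, §§5, 8].

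The group $Z(\mathbb Q)$ acts trivially on the tower, so $Z(\mathbb Q_p)$ acts on each $\mathrm{Sh}_K$ through a finite quotient. We also have $Z(\mathbb Q_p)=Z(\mathbb Q)Z(\mathbb Z_p)$, because $L_0^\times\subset Z(\mathbb Q)$ and the primes of $L_0$ over $p$ are inert in $L$.

For $x\in S_{K^p}(\overline{\mathbb F}_p)$, let $\delta(x)$ be the difference between the largest and smallest slopes of $A_x[\mathfrak p^\infty]$. Here $\mathfrak p$ is a prime of $L$ over $p$; by duality the choice does not matter. The non-zero values of $\delta$ form a finite set $\Delta$.

The basic locus is the closed set $\{\delta=0\}$. It is non-empty. Indeed, weak approximation gives a CM point whose torus is elliptic at $p$, and a $p$-divisible group with complex multiplication by a field is isoclinic. Let $\mathrm{Sh}_K^{\rm bas}$ be the inverse image of its tube in the Berkovich space of $\mathrm{Sh}_{K}\otimes\mathbb C_p$.

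For a basic point $x$, the $D$-linear endomorphisms of $A_x$ up to isogeny form an algebra with a positive involution. It is a division algebra, since it agrees with $D$ at $w$. Its similitude group $I$ is an inner form of $\mathbf G$, with $I(\mathbb A_f)=\mathbf J\times\mathbf G(\mathbb A^p_f)$. By [RZ, Theorems 6.30 and 6.36],
$$\mathrm{Sh}^{\rm bas}_{K_pK^p}\simeq\coprod_{\kappa\text{ copies}} I(\mathbb Q)\backslash\big(\mathbf M_{K_p}\times\mathbf G(\mathbb A_f^p)/K^p\big),\tag{2}$$
compatibly with $\mathbf G(\mathbb A_f)\times W_E$. At hyperspecial level this comes from an isomorphism of formal schemes. In case (EL) a polarised object at $p$ is just a pair $(X,X^\vee)$, so $p=2$ need not be excluded.

The group $I(\mathbb Q)$ is discrete and cocompact in $I(\mathbb A_f)$. Hence the stabilisers $\Gamma\subset I(\mathbb Q)$ of points of $\mathbf G(\mathbb A_f^p)/K^p$ are discrete and cocompact in $\mathbf J$. They are torsion-free, and they shrink to $\{1\}$ with $K^p$.

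### 3. Cohomology of Rapoport–Zink spaces

We use two general facts about $\ell$-adic cohomology.

**(T1)** Let $Y$ be a separated Berkovich space over $\mathbb C_p$, and let $\epsilon:Y_{\text{ét}}\to|Y|$ be the projection. Then $H_c^j(Y,\mathbb Z_\ell)$ is the compactly supported hypercohomology of $\mathcal K_Y=R\epsilon_*R\varprojlim\mathbb Z/\ell^r$ on the locally compact space $|Y|$. This is a reformulation of the definition [Hu, §§1–2]. The formation of $\mathcal K_Y$ is local on $|Y|$.

**(T2)** Let $X/\mathcal O_E$ be proper, with smooth generic fibre of dimension $d$. Let $T$ be closed in the geometric special fibre, with tube $]T[$. Then $H^j_c(]T[,\mathbb Z_\ell)$ is finitely generated, and
$$H_c^{2d-j}(]T[)(d)^*\simeq H^j(T,R\Psi\overline{\mathbb Q}_\ell).$$
This isomorphism is natural for automorphisms, for the Galois action and for finite étale covers. With torsion coefficients it follows from Poincaré duality [B1, 7.3.1] and the comparison theorem [B2, Theorem 3.1]. Finiteness and the passage to the limit are [Hu, Theorem 3.3].

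**Lemma 1.** *The $\mathbf J$-module $H^j_c(\mathbf M_K)$ is smooth and finitely generated.*

*Proof.* The irreducible components of the reduced Rapoport–Zink scheme are projective, and each meets finitely many others [RZ, 2.32]. They form finitely many $\mathbf J$-orbits, by uniformisation.

The stabiliser of a component is open, since it contains the automorphism group of the $p$-divisible group at a point lying on no other component. It is compact, since the universal quasi-isogeny is bounded on the component.

Let $T$ be a finite union or a non-empty finite intersection of components. Then $\{j: jT\cap T\ne\emptyset\}$ is compact, so for small $K^p$ it meets $\Gamma$ only in $1$. By (2), the tube $]T[\,\subset\mathbf M_K$ is then a tube in the normalisation of $S_{K^p}$ in $\mathrm{Sh}_{KK^p}$. By (T2), $H_c^j(]T[)=\Lambda\otimes\overline{\mathbb Q}_\ell$ for a finite free $\mathbb Z_\ell$-module $\Lambda$, on which the stabiliser $\mathbf J_T$ acts.

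This action is smooth, by a variant of Berkovich's argument reproduced in [F]. Put $N=|\mathrm{Aut}(\Lambda/\ell)|$. The exponential map shows that each element of a small neighbourhood of $1$ in $\mathbf J_T$ is an $N\ell^r$-th power for every $r$. Such an element acts trivially on every $\Lambda/\ell^{r+1}$. As $H^j_c(\mathbf M_K)$ is the direct limit of the $H^j_c(]T[)$, it is smooth.

Finally, take the Čech spectral sequence with compact supports for the covering by the tubes of the components. Each $E_1$-term is a finite sum of compact inductions of finite-dimensional representations. Finitely generated smooth modules are noetherian [Be], so the abutment is finitely generated. ∎

Thus $H_c^j(\mathbf M_K)$ has a resolution by finitely generated projectives. The category of smooth representations has finite global dimension. So the Ext groups into an admissible representation are finite-dimensional and almost all zero, and $\mathcal E(\rho)$ is well defined. The same follows for $M$.

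The height of the universal quasi-isogeny grades $H^j_c(M_K)$ by $\mathbb Z$. The three groups shift this grading by homomorphisms $h_G,h_J,h_W$ to $\mathbb Z$, and $h_J\neq0$. For $t\in\overline{\mathbb Q}_\ell^\times$ put $\rho_t=\rho\otimes t^{h_J}$.

**Lemma 2.** *We have $\mathcal E(\rho_t)=\mathcal E(\rho)\otimes t^{-h_G-h_W}$. If $\rho$ is supercuspidal, then $\mathrm{Ext}^i_J(H_c^j(M_K),\rho)=0$ for $i>0$.*

*Proof.* Multiplication by $t^{\deg}$ identifies the cohomology with its twist by $t^{h_G+h_J+h_W}$. This gives the first assertion.

The grading also shows that $H_c^j(M_K)$ is compactly induced from $\ker h_J$. This group has compact centre, so a supercuspidal $\rho$ restricts to an injective representation of it. Frobenius reciprocity gives the second assertion. ∎

## Part II. A $p$-adic Matsushima formula

In $\mathrm{Groth}(\mathbf G(\mathbb A_f)\times W_E)$ put
$$H=\sum_j(-1)^j\Big[\varinjlim_K H^j(\mathrm{Sh}_K\otimes\overline E)\Big],\qquad H^{\rm bas}=\sum_j(-1)^j\Big[\varinjlim_K H_c^j(\mathrm{Sh}^{\rm bas}_K)(d)^*\Big].$$
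The space $\mathcal A=C^\infty(I(\mathbb Q)\backslash I(\mathbb A_f))$ is admissible and semisimple. Write $\mathcal A=\bigoplus m(\Pi)\Pi$.

**Proposition 3.** $\displaystyle H^{\rm bas}=\kappa\sum_\Pi m(\Pi)\,\mathcal E(\Pi_p)\boxtimes\Pi^p.$

*Proof.* Put $C=\mathbf G(\mathbb A_f^p)/K^p$, $\widetilde Y=\mathbf M_{K_p}\times C$ and $Y=I(\mathbb Q)\backslash\widetilde Y$. The action is properly discontinuous by the proof of Lemma 1. It is free because the groups $\Gamma$ are torsion-free. So $u:\widetilde Y\to Y$ is a topological covering and a local isomorphism.

The stalks of $u_!\mathbb Z_\ell$ are free of rank one over $\mathbb Z_\ell[I(\mathbb Q)]$. Hence $\mathcal K_Y$ is the complex of derived coinvariants of $u_!\mathcal K_{\widetilde Y}=\mathcal K_Y\otimes u_!\mathbb Z_\ell$. By (T1) we obtain the Cartan–Leray spectral sequence
$$H_i\big(I(\mathbb Q),\,H^j_c(\mathbf M_{K_p})\otimes\overline{\mathbb Q}_\ell[C]\big)\Longrightarrow H_c^{j-i}(Y).\tag{3}$$

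For a smooth $\mathbf J$-module $N$ there is a natural isomorphism
$$H_i\big(I(\mathbb Q),N\otimes\overline{\mathbb Q}_\ell[C]\big)^*\simeq\mathrm{Ext}^i_{\mathbf J}(N,\mathcal A^{K^p}).$$
For $i=0$, an invariant functional $\lambda$ corresponds to the map sending $y\in N$ to the function $(j,g)\mapsto\lambda(jy\otimes g)$. Both sides are $\delta$-functors of $N$. For $i>0$ both vanish on direct sums of the projective generators $\overline{\mathbb Q}_\ell[\mathbf J/J']$, with $J'$ compact open, because $I(\mathbb Q)$ acts freely on $\mathbf J/J'\times C$. This gives the isomorphism for all $i$.

No choice has been made, so these constructions commute with change of level and with $\mathbf G(\mathbb A_f)\times W_E$. By Lemma 1, the Ext groups of $N=H^j_c(\mathbf M_{K_p})(d)$ commute with the direct sum decomposition of $\mathcal A$. Now twist and dualise (3), take Euler characteristics, and apply (2). ∎

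## Part III. Contribution of the basic stratum

Write an element $N$ of $\mathrm{Groth}(\mathbf G(\mathbb A_f)\times W_E)$ as $\sum_\pi\pi\boxtimes N[\pi]$, where $\pi$ runs over the irreducible representations of $\mathbf G(\mathbb Q_p)$. Throughout this part, $\pi$ is a fixed supercuspidal representation.

### 4. Isolating a supercuspidal representation

By Schneider–Stuhler [SS, Theorem II.3.1], $\pi$ has a finite resolution by finite sums of representations $\text{c-Ind}_{P_i}^{\mathbf G(\mathbb Q_p)}\lambda_i$. Each $P_i$ is open, contains the centre and is compact modulo it. Each $\lambda_i$ is smooth and finite-dimensional, with the central character of $\pi$.

The resolution splits, since $\pi$ and all its terms are projective among representations with that central character. So there are signs $\varepsilon_i$ such that $\sum_i\varepsilon_i\dim\mathrm{Hom}_{P_i}(\lambda_i,\pi')$ equals $1$ for $\pi'=\pi$, and $0$ for every other irreducible $\pi'$. In other words,
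$$N[\pi]=\sum_i\varepsilon_i\,\mathrm{Hom}_{P_i}(\lambda_i,N).\tag{4}$$

For each pair $(P,\lambda)=(P_i,\lambda_i)$, choose a compact open $K_p\subset\mathbf G(\mathbb Z_p)\cap\ker\lambda$ that is normal in $P$. The group $P/K_pZ(\mathbb Q)$ is finite. Fix an integer $e\ge1$ divisible by the orders of all these finite groups.

**Lemma 4.** *The varieties $\mathrm{Sh}_{K_pK^p}$ have proper flat models $X_{K^p}$, with maps $X_{K^p}\to S_{K^p}$ equivariant for $\mathbf G(\mathbb A_f^p)$. The transition maps in $K^p$ are finite étale. The action of $P$ extends to these models and preserves $\delta$.*

*Proof.* Let $Q\ni1$ be a set of representatives of $P/K_pZ(\mathbb Q)$, and let $\mathrm{pr}$ forget the level at $p$. Define $X_{K^p}$ as the normalisation of $\prod_{r\in Q}S_{K^p}$ in $\mathrm{Sh}_{K_pK^p}$, for the map $x\mapsto(\mathrm{pr}(xr))_r$. It is finite over the product, and it maps to $S_{K^p}$ through the factor $r=1$.

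For $k\in P$ and $r\in Q$, write $kr\in r'K_pz$ with $r'\in Q$ and $z\in Z(\mathbb Q)$. Since $Z(\mathbb Q)$ acts trivially, $\mathrm{pr}(xkr)=\mathrm{pr}(xr')(z^p)^{-1}$, where $z^p$ is the image of $z$ in $Z(\mathbb A_f^p)$. Thus $k$ is compatible with an automorphism of the product, and it extends to the normalisation.

For $K'^p\subset K^p$, the scheme $X_{K^p}\times_{S_{K^p}}S_{K'^p}$ is normal and finite over $\prod S_{K^p}$, with generic fibre $\mathrm{Sh}_{K_pK'^p}$. So it equals $X_{K'^p}$, and the transition maps are finite étale.

Finally, closed points lift to characteristic zero, where $k$ changes the abelian variety by a quasi-isogeny. Hence $k$ preserves $\delta$. ∎

### 5. Where the fixed points lie

For $g\in\mathbf G(\mathbb A_f^p)$, let $\chi(g)\in\mathbb A_f^p[T]$ be the characteristic polynomial of conjugation by $g^e$ on $\mathrm{End}_L(V)\otimes\mathbb A^p_f$. The map $\chi$ is continuous. It is unchanged by inversion and by multiplication by a central element.

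For a rational number $t\geq0$, let $\Omega_t$ be the set of $g$ such that:

* $\chi(g)$ has rational coefficients;
* all its complex roots have absolute value $1$;
* the smallest $p$-adic valuation of a root is $-t$.

The sets $\Omega_t$ are pairwise disjoint. They are also closed. Indeed, the coefficients of these polynomials are bounded in $\mathbb R\times\mathbb Q_p$. Since $\mathbb Q$ is discrete in $\mathbb A$, only finitely many of them lie in a given compact subset of $\mathbb A_f^p$.

Let $v$ be a positive multiple of the residue degree of $E$, and write $\mathrm{Fr}^v$ for the $p^v$-power Frobenius of a special fibre.

**Lemma 5.** *Let $x\in\varprojlim_{K^p}X_{K^p}(\overline{\mathbb F}_p)$, $k\in P$ and $g\in\mathbf G(\mathbb A_f^p)$ satisfy $\mathrm{Fr}^v(x)=xkg$. Then $g\in\Omega_{ev\delta(x)}$.*

*Proof.* The three actions commute, and $k^e$ acts as an element $z\in Z(\mathbb A_f^p)$. Iterate $e$ times and project to the tower $(S_{K^p})$. This gives $\mathrm{Fr}^{ev}(s)=s\,zg^e$, where $s$ is the image of $x$.

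By the moduli interpretation, $A_s$ has a $D$-linear self-quasi-isogeny $\gamma$ with the following properties. It is the $p^{ev}$-Frobenius followed by a prime-to-$p$ quasi-isogeny. It multiplies the polarisation by a rational number. It acts on $V\otimes\mathbb A_f^p$ as $zg^e$.

The characteristic polynomial $\Phi$ of $\gamma$ over $L$ lies in $L[T]$, and is the same on the Tate modules and on the Dieudonné module. The roots of $\chi(g)$ are the quotients of two roots of $\sigma\Phi$, as $\sigma$ runs over the embeddings of $L$. So $\chi(g)$ is rational. Its complex roots have absolute value $1$, by positivity of the Rosati involution.

Let $(\mathbb D,\phi)$ be the Dieudonné module of $A_s[\mathfrak p^\infty]$. Then $\gamma\mathbb D=\phi^{ev}\mathbb D$. Since $\gamma$ commutes with $\phi$, we get $\gamma^i\mathbb D=\phi^{evi}\mathbb D$ for all $i\ge1$. Slopes are the limits of the normalised elementary divisors of the iterates. So the valuations of the eigenvalues of $\gamma$ on $\mathbb D$ are $ev$ times the slopes of $\phi$. The smallest valuation of a quotient of two of them is therefore $-ev\delta(x)$. ∎

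### 6. Supports of the trace distributions

We use the following special case of Varshavsky's form of Fujiwara's theorem [V, Theorem 2.3.2(b),(c)].

**(V)** *Let $X$ be proper over $\mathbb F_q$, and let $c_1,c_2:C\to X$ be finite étale. Let $U\subset X$ be open with $c_1^{-1}U=c_2^{-1}U$, and let $r\ge1$. Suppose that the correspondence $(\mathrm{Fr}_q^r\circ c_1,c_2)$ has no geometric fixed point over $U$. Then every cohomological correspondence lifting it, on a constructible complex $\mathcal F$ over $U_{\overline{\mathbb F}_q}$, has trace zero on $R\Gamma_c(U_{\overline{\mathbb F}_q},\mathcal F)$.*

Every $r\ge1$ is allowed because the ramification numbers in [V] equal $1$ for étale maps.

For $\tau\in W_E$, let $v(\tau)$ be the power of the geometric Frobenius of $\mathbb F_p$ that it induces. Define distributions on $\mathbf G(\mathbb A^p_f)$ by
$$\beta_\tau(f)=\mathrm{tr}\big(f\times\tau\mid H^{\rm bas}[\pi]\big),\qquad \nu_\tau(f)=\mathrm{tr}\big(f\times\tau\mid H[\pi]-H^{\rm bas}[\pi]\big).$$
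For $v>0$ put $\Omega^+(v)=\bigcup_{\delta\in\Delta}\Omega_{ev\delta}$. This set is closed and disjoint from $\Omega_0$.

**Proposition 6.** *If $v=v(\tau)>0$, then $\mathrm{supp}\,\beta_\tau\subset\Omega_0$ and $\mathrm{supp}\,\nu_\tau\subset\Omega^+(v)$.*

*Proof.* At each level $K_pK^p$, the group $P$ acts through a finite quotient. So by (4) it suffices to prove the same inclusions for the traces of $k\times f\times\tau$, with $k\in P$, on the $K_p$-invariants of $H^{\rm bas}$ and of $H-H^{\rm bas}$.

Let $X^0$ and $X^+$ be the loci $\delta=0$ and $\delta>0$ in the geometric special fibre of $X_{K^p}$. By (T2) and proper base change, the two classes are, at level $K_pK^p$, the Euler characteristics of
$$R\Gamma(X^0,R\Psi\overline{\mathbb Q}_\ell)\qquad\text{and}\qquad R\Gamma_c(X^+,R\Psi\overline{\mathbb Q}_\ell).$$

Suppose that the support of $f$ does not meet $\Omega^+(v)$. By linearity we may assume that $f$ is the characteristic function of a double coset $K^pgK^p$. The Hecke correspondence of $g$, composed with $k$, is finite étale by Lemma 4. Nearby cycles commute with étale pullback, and $\tau$ acts through an isomorphism $(\mathrm{Fr}^{v})^*R\Psi\to R\Psi$. Hence $k\times f\times\tau$ is induced by a cohomological correspondence as in (V).

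A fixed point over $X^+$ would lift to a point $x$ of the tower with $\mathrm{Fr}^v(x)=x(kg')^{\pm1}$, for some $g'\in K^pgK^p$. The sign depends only on conventions. Lemma 5 would give $g'\in\Omega^+(v)$, which is excluded. So the trace on $X^+$ is zero by (V).

The same argument applies to $X^0$ and $\Omega_0$. ∎

### 7. The theorem

**Theorem 7.** *Suppose that $H[\pi]=\Theta\boxtimes R$, where $\Theta\in\mathrm{Groth}(\mathbf G(\mathbb A^p_f))$ and $R\neq0$ is a finite-dimensional representation of $W_E$. Then $H[\pi]=H^{\rm bas}[\pi]$.*

*Proof.* Fix a geometric Frobenius element $\tau_1\in W_E$. By Cayley–Hamilton, a sequence of the form $j\mapsto\mathrm{tr}(a\tau_1^j)$ satisfies a linear recurrence with non-zero constant term. So if it vanishes for all large $j$, it vanishes for $j=0$.

View $\Theta$ as a distribution. For every $\tau$,
$$\mathrm{tr}R(\tau)\cdot\Theta=\beta_\tau+\nu_\tau.\tag{5}$$
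Let $v=v(\tau)>0$. By the first paragraph there is $\tau'$ with $\mathrm{tr}R(\tau')\ne0$ and with $v'=v(\tau')$ as large as we like. Since $\Delta$ is a finite set of positive numbers, we can arrange that $\Omega^+(v')\cap\Omega^+(v)=\emptyset$.

Apply (5) to $\tau'$. Proposition 6 gives $\mathrm{supp}\,\Theta\subset\Omega_0\cup\Omega^+(v')$. Now apply (5) to $\tau$. It gives
$$\mathrm{supp}\,\nu_\tau\subset\big(\Omega_0\cup\Omega^+(v')\big)\cap\Omega^+(v)=\emptyset.$$

Thus $\nu_\tau=0$ whenever $v(\tau)>0$. By the first paragraph, $\nu_\tau=0$ for all $\tau$. Linear independence of characters finishes the proof. ∎

## Part IV. Application to Rapoport–Zink spaces

### 8. Globalisation

The following lemma is standard.

**Lemma 8.** *Let $\rho$ be an irreducible representation of $\mathbf J$ whose central character has finite order. Suppose that $\rho$ is supercuspidal or, in case (U), of the form $\mathrm{St}\otimes\eta$. Then $m(\rho\otimes\Pi^p)\neq0$ for some $\Pi^p$.*

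*Proof.* It suffices to embed $\rho$ in $C^\infty(\Gamma\backslash\mathbf J)$ for some $\Gamma=I(\mathbb Q)\cap K^p$. By Chevalley [Ch], every subgroup of finite index in the $p$-units of a number field contains a congruence subgroup of modulus prime to $p$. So for small $K^p$ the central character is trivial on $\Gamma\cap Z$. Likewise $\eta$ is trivial on $\Gamma$, since it has finite order and factors through the reduced norm and the multiplier.

The group $\overline\Gamma=\Gamma/(\Gamma\cap Z)$ is discrete and torsion-free in $\mathbf J/Z(\mathbb Q_p)$, and it shrinks to $\{1\}$ with $K^p$.

If $\rho$ is supercuspidal, summing matrix coefficients over $\overline\Gamma$ gives an equivariant map $\rho\to C^\infty(\Gamma\backslash\mathbf J)$. Choose a coefficient that does not vanish at $1$. For small $K^p$ its support meets $\overline\Gamma$ only in $1$, so the map is non-zero.

In the other case, the quotient of the Bruhat–Tits tree by $\overline\Gamma$ is a finite graph with all valencies at least $3$. So it contains a cycle. This cycle lifts to a non-zero $\Gamma$-invariant harmonic cochain, that is, an invariant linear form on $\mathrm{St}$. Frobenius reciprocity gives the embedding. ∎

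### 9. Proof of Theorems A and B

Replace $\rho$ by $\rho_t$, or $\Sigma$ by its twist $\Sigma_t$. By Lemma 2, the trace of any $f\times\tau$ on the left side of either theorem is a Laurent polynomial in $t$. The same holds on the right side, since the local correspondences commute with unramified twists. The central character of $\rho_t$ has finite order for infinitely many $t$. So we may assume that the central character has finite order.

By Lemma 8, choose $\Pi^p$ such that $m_0\ne0$, where

* $m_0=m((\rho\boxtimes1)\otimes\Pi^p)$ in case (EL);
* $m_0=m(\rho\otimes\Pi^p)$ for some $\rho\in\Sigma$ in case (U).

By Proposition 9 below, Theorem 7 applies to every supercuspidal $\pi$. Hence $H_{\rm cusp}=H^{\rm bas}_{\rm cusp}$. Take the $\Pi^p$-part and divide by $\kappa$. Propositions 9 and 3 give
$$\sum_{\pi'\ \text{supercuspidal}}a(\pi'\otimes\Pi^p)\,[\pi'\boxtimes R(\pi')]=\sum_{\rho'}m(\rho'\otimes\Pi^p)\,\mathcal E(\rho')_{\rm cusp}.$$

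Proposition 10 below evaluates the coefficients. In case (EL), using (1), the identity becomes
$$(-1)^dm_0\,[\pi\boxtimes R(\pi)]=m_0\,\mathcal E(\rho)_{\rm cusp},\qquad\pi=\mathrm{JL}(\rho).$$
In case (U) it becomes $m_0$ times the identity of Theorem B. Dividing by $m_0$ proves both theorems. ∎

## Appendix. Automorphic representations of unitary groups

### A.1. Results quoted

To an irreducible representation $\Pi$ of $\mathbf G(\mathbb A_f)$, Kottwitz [K2] attaches an integer $a(\Pi)$. It vanishes unless $\Pi$ is the finite part of an automorphic representation that is cohomological for the trivial coefficients.

**(A1) Good places** [K2, Theorem 1]. Let $\mathbf E$ be the global reflex field. The $\Pi$-part of $H$ is $\kappa$ times the restriction of a virtual representation $W(\Pi)$ of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbf E)$. At the places of $\mathbf E$ over almost every prime $r$, it restricts to $a(\Pi)\,(r_\mu\circ\varphi_{\Pi_r})\otimes|\cdot|^{-d/2}$.

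**(A2) The trace formula** [K2, §§2–4; K3; K4]. The groups $\mathbf G$ and $I$ come from division algebras, so their trace formulas have no endoscopic terms. For compatible measures,
$$\sum_\Pi a(\Pi)\,\mathrm{tr}\,\Pi(f)=\sum_\gamma c(\gamma)\,SO_\gamma(f),\qquad\sum_\Pi m(\Pi)\,\mathrm{tr}\,\Pi(f')=\sum_\gamma c(\gamma)\,SO_\gamma(f').$$
Here $f$ and $f'$ are test functions on $\mathbf G(\mathbb A_f)$ and $I(\mathbb A_f)$. The sums run over the rational semisimple stable classes of the common quasi-split inner form that are elliptic at infinity.

The constant $c(\gamma)$ is the same in both formulas. It is the Tamagawa number, times the signed inverse volume of the real form of the centraliser that is compact modulo the centre.

**(A3) Base change.** Suppose $a(\Pi)\ne0$. There are a finite order Hecke character $\psi$ of $L_0$ and a discrete automorphic representation $\Pi_L$ of $\mathrm{GL}_n(\mathbb A_L)$ with the following properties.

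* $\Pi_L$ is conjugate self-dual and has the infinitesimal character of the trivial representation.
* $(\psi,\Pi_L)$ is the local base change of $\Pi$ at almost all primes, and also at $p$ in case (EL).
* If $\Pi_p$ is supercuspidal, the compatibility at $p$ holds in both cases. Moreover $\Pi_L$ is then cuspidal, and square-integrable at some finite place.

For case (EL) see [CL] and [HL]. The passage to similitudes is in [HT, VI.2.1], and [CH] gives an account in arbitrary signature. For case (U) see [R, §§13.2, 13.3, 14.6]. In that case $n[L^+:\mathbb Q]$ is odd, so every multiplier is a norm from $L_0$. Thus $\mathbf G$ is the product of its unitary subgroup and $L_0^\times$, locally and globally, and Rogawski's results carry over.

**(A4) Galois representations** [HT, Theorem VII.1.9]. Suppose that $\Pi_L$ is as in (A3), cuspidal, and square-integrable at some finite place. Then there is an $n$-dimensional representation of $\mathrm{Gal}(\overline L/L)$ whose restriction at each finite place $y\nmid\ell$ has the same semisimplification as $\mathrm{rec}(\Pi_{L,y})\otimes|\cdot|^{(1-n)/2}$.

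**(A5) Packets in case (U)** [R, §§13.3, 14.6, in particular Theorem 14.6.3]. Every infinite-dimensional automorphic representation of $I$ lies in a stable global L-packet. The packet is determined by almost all of its local components, and all its members occur with the same multiplicity.

### A.2. The Galois action

The following Chebotarev argument is the one in [F, Appendix A].

**Proposition 9.** *For a supercuspidal representation $\pi$ of $\mathbf G(\mathbb Q_p)$,*
$$H[\pi]=\Big(\kappa\sum_{\Pi^p}a(\pi\otimes\Pi^p)\,\Pi^p\Big)\boxtimes R(\pi).$$

*Proof.* Let $\Pi=\pi\otimes\Pi^p$. If $a(\Pi)=0$, then $W(\Pi)=0$ by (A1) and Chebotarev's theorem. Suppose that $a(\Pi)\ne0$.

Over $L_0$, the group $\mathbf G$ is an inner form of $\mathbb G_m\times\mathrm{Res}_{L/L_0}\mathrm{GL}_n$. So (A3), (A4) and Shapiro's lemma give a homomorphism $\varphi:\mathrm{Gal}(\overline{\mathbb Q}/L_0)\to{}^L\mathbf G(\overline{\mathbb Q}_\ell)$.

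Let $\sigma$ run over the $L_0$-embeddings of $L$, and put $s=\sum p_\sigma$. On the linear factors of the dual group, $r_\mu$ is the dual of $\bigotimes_\sigma\bigwedge^{p_\sigma}$. So the twist in (A4) contributes $|\cdot|^{(n-1)s/2}$ to $r_\mu\circ\varphi$. Moreover
$$d=\sum p_\sigma(n-p_\sigma)\equiv(n-1)s\pmod 2.$$
Hence an integral Tate twist $W'$ of $r_\mu\circ\varphi$ has the semisimplified local restrictions $(r_\mu\circ\varphi_{\Pi_r})\otimes|\cdot|^{-d/2}$, both for almost all $r$ and for $r=p$. By (A1) and Chebotarev's theorem, $W(\Pi)=a(\Pi)W'$ on $\mathrm{Gal}(\overline{\mathbb Q}/\mathbf EL_0)$.

It remains to see that this group contains $W_E$. In case (EL) this holds because $p$ splits in $L_0$. In case (U) we have $p_\sigma\ne3-p_\sigma$, so the stabiliser of $\mu$ in the cyclic group $\mathrm{Gal}(F/\mathbb Q_p)$ does not contain the involution. It therefore has odd order, and $E$ contains $\mathbb Q_{p^2}=L_0\otimes\mathbb Q_p$. ∎

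### A.3. Comparison of the two inner forms

The following comparison is of the kind made by Harris–Labesse [HL].

**Proposition 10.** *Let $\Pi^p$ and $m_0\ne0$ be as in §9.*

* *In case (EL), $m(\rho'\otimes\Pi^p)=0$ for $\rho'\ne\rho\boxtimes1$. Moreover $a(\pi'\otimes\Pi^p)$ equals $(-1)^dm_0$ for $\pi'=\mathrm{JL}(\rho)\boxtimes1$, and is zero otherwise.*
* *In case (U), $a(\pi'\otimes\Pi^p)=m(\pi'\otimes\Pi^p)$. This number equals $m_0$ for $\pi'\in\Sigma$, and is zero otherwise.*

*Proof.* In case (U), $I(\mathbb A_f)=\mathbf G(\mathbb A_f)$. Taking $f=f'$ in (A2) gives $a=m$, and (A5) gives the rest.

In case (EL), every test function $f'_p$ on $\mathbf J$ has a transfer $f_p$ to $\mathbf G(\mathbb Q_p)$ with the same stable orbital integrals [DKV; K4, Proposition 2]. By (A2) and linear independence of characters away from $p$,
$$\sum_{\rho'}m(\rho'\otimes\Pi^p)\,\mathrm{tr}\,\rho'(f'_p)=\sum_{\pi'}a(\pi'\otimes\Pi^p)\,\mathrm{tr}\,\pi'(f_p).$$
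By (A3) and strong multiplicity one, only one $\pi'$ occurs on the right.

Write $\pi'$ as an integral combination of representations induced from essentially square-integrable ones, all with the cuspidal support of $\pi'$. As a distribution in $f_p'$, a properly induced term gives either zero or, up to sign, a properly induced character of $\mathbf J$. A square-integrable term gives $(-1)^{n-\gcd(n,s)}$ times the character of its Jacquet–Langlands transfer [DKV].

The supercuspidal representation $\rho\boxtimes1$ occurs on the left. So $\mathrm{JL}(\rho)\boxtimes1$ is one of the terms. Since it is supercuspidal, it equals $\pi'$. Linear independence of characters on $\mathbf J$ now gives both assertions, because $n-\gcd(n,s)\equiv(n-1)s\equiv d\pmod2$. ∎

## References

[AL] J. Anschütz, A.-C. Le Bras, *Averaging functors in Fargues' program for* $\mathrm{GL}_n$, arXiv:2104.04701.

[B1] V. Berkovich, *Étale cohomology for non-Archimedean analytic spaces*, Publ. Math. IHÉS 78 (1993).

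[B2] V. Berkovich, *Vanishing cycles for formal schemes II*, Invent. Math. 125 (1996).

[Be] J. Bernstein, *Le « centre » de Bernstein*, in Représentations des groupes réductifs sur un corps local, Hermann, 1984.

[BHN] A. Bertoloni Meli, L. Hamann, K. H. Nguyen, *Compatibility of the Fargues–Scholze correspondence for unitary groups*, arXiv:2207.13193.

[BN] A. Bertoloni Meli, K. H. Nguyen, *The Kottwitz conjecture for unitary PEL-type Rapoport–Zink spaces*, arXiv:2104.05912.

[C] L. Clozel, *Représentations galoisiennes associées aux représentations automorphes autoduales de* $\mathrm{GL}(n)$, Publ. Math. IHÉS 73 (1991).

[Ch] C. Chevalley, *Deux théorèmes d'arithmétique*, J. Math. Soc. Japan 3 (1951).

[CH] J. Chi, T. Haines, *On the cohomology of simple Shimura varieties with non quasi-split local groups*, arXiv:2501.12127.

[CL] L. Clozel, J.-P. Labesse, *Changement de base pour les représentations cohomologiques de certains groupes unitaires*, Astérisque 257 (1999), Appendice A.

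[DKV] P. Deligne, D. Kazhdan, M.-F. Vignéras, *Représentations des algèbres centrales simples p-adiques*, in the same volume as [Be].

[F] L. Fargues, *Correspondances de Langlands locales dans la cohomologie des espaces de Rapoport-Zink*, arXiv:math/0109209; revised version in Astérisque 291 (2004).

[FS] L. Fargues, P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[HKW] D. Hansen, T. Kaletha, J. Weinstein, *On the Kottwitz conjecture for local shtuka spaces*, Forum Math. Pi 10 (2022).

[HL] M. Harris, J.-P. Labesse, *Conditional base change for unitary groups*, Asian J. Math. 8 (2004).

[HT] M. Harris, R. Taylor, *The geometry and cohomology of some simple Shimura varieties*, Ann. of Math. Studies 151, 2001.

[Hu] R. Huber, *A comparison theorem for ℓ-adic cohomology*, Compositio Math. 112 (1998).

[K1] R. Kottwitz, *Points on some Shimura varieties over finite fields*, J. Amer. Math. Soc. 5 (1992).

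[K2] R. Kottwitz, *On the λ-adic representations associated to some simple Shimura varieties*, Invent. Math. 108 (1992).

[K3] R. Kottwitz, *Stable trace formula: elliptic singular terms*, Math. Ann. 275 (1986).

[K4] R. Kottwitz, *Tamagawa numbers*, Ann. of Math. 127 (1988).

[Kr] A. Kret, *The basic stratum of some simple Shimura varieties*, arXiv:1111.6830.

[N] K. H. Nguyen, *Un cas PEL de la conjecture de Kottwitz*, arXiv:1903.11505.

[R] J. Rogawski, *Automorphic representations of unitary groups in three variables*, Ann. of Math. Studies 123, 1990.

[RZ] M. Rapoport, T. Zink, *Period spaces for p-divisible groups*, Ann. of Math. Studies 141, 1996.

[S] S. W. Shin, *On the cohomology of Rapoport–Zink spaces of EL-type*, Amer. J. Math. 134 (2012).

[SS] P. Schneider, U. Stuhler, *Representation theory and sheaves on the Bruhat–Tits building*, Publ. Math. IHÉS 85 (1997).

[SW] X. Shen, P. Wu, *On p-adic uniformization of Shimura varieties*, arXiv:2611.40550.

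[V] Y. Varshavsky, *Lefschetz–Verdier trace formula and a generalization of a theorem of Fujiwara*, Geom. Funct. Anal. 17 (2007); see also arXiv:math/0505314.
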